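\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\g{\mathfrak g}
\newcommand\fk{\mathfrak k}
\newcommand\ft{\mathfrak t}
\newcommand\fa{\mathfrak a}
\newcommand\vac{\mathbf 1}
\newcommand\ee{\mathbf e}
\newcommand\ii{\sqrt{-1}}
\newcommand\tor{\tau^{\mathrm{tor}}}
\newcommand\fr{\tau^{\mathrm{fr}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Lattice supercurrents of central charge at most twelve}
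\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the unitary $N=1$ structures (supercurrents) on the vertex superalgebra of an arbitrary positive definite integral lattice of rank $n\le 12$. After at most $\lfloor n/3\rfloor$ changes of bosonization, each of them becomes the supercurrent of a torus plus at most two supercurrents of central charge $1$. For $n\le 9$ each of them is a coset supercurrent attached to a semisimple Lie algebra or to a conformal embedding in $E_8$. The main step is to show that exactly five maximal lattices of rank at most $12$ without vectors of norm $1$ carry a supercurrent.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the ways in which world-sheet supersymmetry can be realized by free bosons. In other words, we study the unitary $N=1$ structures, or {\it supercurrents}, on the vertex superalgebra $V_\Lambda$ of a positive definite integral lattice $\Lambda$ of rank $n$. We obtain three results:
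\begin{enumerate}
\item for $n\le 12$, the list of all supercurrents on maximal lattices without vectors of norm $1$ (Theorem \ref{five});
\item for $n\le 12$ and any $\Lambda$, a normal form for all supercurrents, which is the supercurrent of a torus when $3$ divides $n$ (Theorem \ref{normal});
\item for $n\le 9$ and any $\Lambda$, a formula for all supercurrents in terms of compact Lie algebras and conformal embeddings (Theorem \ref{coset}).
\end{enumerate}

The problem comes from the covariant lattice construction of superstrings \cite{LLS}, \cite{LSW}. A vector of weight $3/2$ in $V_\Lambda$ has the form
\begin{equation}\label{ansatz}
\tau=\sum_{t^2=3}A(t)\,e^t+\sum_{l^2=1}B(l)_{-1}e^l,\qquad A(t)\in\C,\quad B(l)\in\Lambda\otimes\C,
\end{equation}
and it is a supercurrent when $A$ and $B$ solve an overdetermined system of quadratic equations. A covariant lattice string in even space-time dimension $D$ needs a solution with $n=\frac32(10-D)$. So $n=9$ is the four-dimensional case, and $n\le 12$ covers all even $D\ge2$. Odd $D$ reduces to these cases (Remark \ref{odd}).

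Solutions were built from free fermions, and by Schellekens and Warner from orbifolds of tori by Weyl group elements \cite{SW1}, \cite{SW2}; see \cite[Section 6]{LSW}. This left the questions of finding all solutions, and of deciding whether they all come from tori. The closest earlier work is that of Beye \cite{Be}. For $n=9$ he classified the lattices which can occur in chiral four-dimensional models, and related them to asymmetric orbifolds. The chirality assumption excludes vectors of norm $1$ and $2$. All supercurrents are also known on some individual lattices: on $\Z^n$ they correspond to semisimple Lie algebras \cite{GO}, \cite{ABKW}; on $D_{12}^+$ there is only one \cite{D}; further lattices appear in Johnson-Freyd's classification of supersymmetric WZW algebras \cite{JF}. Recent constructions from codes are in \cite{GJ}, \cite{SS}. To our knowledge, no classification was available for general lattices of rank $9$, or of rank $10$, $11$ or $12$.

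Our method avoids the quadratic equations. A supercurrent remains one when the lattice is enlarged, so we may take the lattice to be maximal. If it then has a vector of norm $1$, the theory of supersymmetric current algebras splits off a torus, and the rank drops by at least three. This is explained in Section \ref{SC}.

Section \ref{ML} treats the remaining maximal lattices. We prove that their Witten index cannot vanish, and that a nonzero index forces the determinant to be $1$, $3$ or $9$. Five lattices survive, of ranks $1$, $2$, $10$, $11$, $12$. On the last three we use the uniqueness theorems of Duncan and Johnson-Freyd. The results for $n\le9$ do not depend on those theorems.

The normal form is deduced in Section \ref{NF}. In particular, every supercurrent of rank $9$ comes from the six-torus in at most three steps; we show by an example that one step is not always enough. Section \ref{CE} gives the formula for $n\le 9$.

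\section{Supercurrents}\label{SC}
Lattices are positive definite and integral unless we say otherwise. We write $x\cdot y$ for the inner product, $x^2$ for the norm, $\Lambda^*$ for the dual lattice, and $\Lambda_\R=\Lambda\otimes\R$. An {\it overlattice} of $\Lambda$ is a lattice containing $\Lambda$ with finite index. A lattice $N$ is {\it maximal} if it has no proper overlattice, that is, if
\begin{equation}\label{max}
x\in N^*,\ x^2\in\Z\ \Longrightarrow\ x\in N .
\end{equation}
Every lattice has a maximal overlattice. The vectors of norm $1$ in a lattice span an orthogonal summand $\Z^m$. Let $K_n$ be the lattice with an orthogonal basis $v_1,\dots,v_n$ of vectors of norm $3$.

Let $V_\Lambda$ be the lattice vertex superalgebra \cite{K}, with its usual conformal vector $\omega_\Lambda$ and its usual unitary structure \cite{AL}. It is graded by {\it charges} $x\in\Lambda$, and the unit vector $e^x$ has weight $x^2/2$ and parity $x^2$. For $\Lambda\subset N$ we regard $V_\Lambda$ as a subalgebra of $V_N$. Let $F(U)$ be the algebra of neutral free fermions $\psi^a$, $a\in U$, on a Euclidean space $U$. Then $V_{\Z^m}\cong F(\R^{2m})$. For $v$ of weight $\Delta$ we write $Y(v,z)=\sum_r v_rz^{-r-\Delta}$, and we call $v$ {\it Hermitian} if $v_r^*=v_{-r}$ for all $r$. Brackets of modes are supercommutators.

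\begin{defi}
Let $V=V_\Lambda\otimes F(\R^d)$, of central charge $c=\rk\Lambda+d/2$. A {\it supercurrent} of $V$ is a Hermitian vector $\tau\in V_{3/2}$ whose modes $G_r$ satisfy
$$[L_m,G_r]=(\tfrac m2-r)G_{m+r},\qquad [G_r,G_s]=2L_{r+s}+\tfrac c3(r^2-\tfrac14)\delta_{r+s,0}.$$
If $d=0$ we call $(\Lambda,\tau)$ a {\it pair} of rank $\rk\Lambda$.
\end{defi}

Pairs can be added: $(\Lambda\oplus\Lambda',\tau+\tau')$ is again a pair. There are two basic examples. Let $P$ be a lattice and let $\{h_i\}$ be an orthonormal basis of $P_\R$. The {\it toroidal} supercurrent of $F(P_\R)\otimes V_P$ is
$$\tor_P=\sum_i\psi^{h_i}_{-1/2}\,(h_i)_{-1}\vac .$$
This expression depends only on $P_\R$. If $\rk P=2m$, it gives a pair $(\Z^m\oplus P,\tor_P)$ of rank $3m$. The {\it frame} supercurrent of $V_{K_n}$ is
$$\fr_n=\frac1{\sqrt3}\sum_{i=1}^n(e^{v_i}+e^{-v_i}),$$
where the phases of $e^{\pm v_i}$ are chosen so that each summand is Hermitian (see \cite{GJ}).

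\begin{defi}
Two pairs $(\Lambda,\tau)$ and $(\Lambda',\tau')$ are related by a {\it rebosonization} if there are overlattices $N\supset\Lambda$, $N'\supset\Lambda'$ and an isomorphism of vertex superalgebras $V_N\to V_{N'}$ which takes $\tau$ to $\tau'$.
\end{defi}

The Weyl group construction of \cite{SW1} is an operation of this kind, applied to a toroidal pair.

\subsection{Splitting off a torus}
The facts in this subsection belong to the theory of supersymmetric current algebras and their cosets \cite{KT}, \cite{KS}; see also the introduction of \cite{JF}. We prove them in the form that we need.

Let $\tau$ be a supercurrent of $V=V_\Lambda\otimes F(\R^d)$. Let $\fk$ and $\g$ be the Euclidean spaces of Hermitian vectors in $V_{1/2}$ and $V_1$. Then $\g$ is a compact Lie algebra, with bracket given by $x_0y=\ii\,[x,y]$, and the operators $\exp(\ii\,x_0)$, $x\in\g$, generate the group of {\it inner} unitary automorphisms of $V$. Write $\psi^a$ for $a\in\fk$ and put $J^a=G_{-1/2}\psi^a$. Since $G_{-1/2}\vac=0$, unitarity gives $G_{1/2}\psi^a=0$. Hence $G_{1/2}J^a=\psi^a$ and
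\begin{equation}\label{rel}
[G_r,\psi^a_s]=J^a_{r+s},\qquad [G_r,J^a_m]=-m\,\psi^a_{r+m}.
\end{equation}
In particular $J^a\in\g$. For $x\in V_1$, skew-symmetry reads
\begin{equation}\label{skew}
x_0\tau=-G_{-1/2}x+L_{-1}G_{1/2}x.
\end{equation}

\begin{lemma}\label{noether}
The map $a\mapsto J^a$ is an isometry of $\fk$ onto $\{x\in\g\mid x_0\tau=0\}$. Thus $\fk$ is a compact Lie algebra with invariant inner product, and
$$J^a_0J^b=\ii\,J^{[a,b]},\qquad J^a_0\psi^b=\ii\,\psi^{[a,b]}.$$
\end{lemma}
\begin{proof}
We have $(J^a,J^b)=(\psi^a,G_{1/2}J^b)=(\psi^a,\psi^b)$, and $J^a_0$ commutes with all $G_r$ by \eqref{rel}. Conversely, let $x\in\g$ with $x_0\tau=0$, and put $y=x-G_{-1/2}G_{1/2}x$. By \eqref{skew}, $G_{-1/2}y=0$. So $L_{-1}y=0$, and $y=0$. Hence $x=J^a+\ii\,J^b$ with $a,b\in\fk$, and $b=0$ because $x$ is Hermitian. The first formula defines the bracket on $\fk$. Applying $G_{1/2}$ to it gives the second.
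\end{proof}

\begin{prop}\label{split}
Assume $d\le1$, and let $r$ be the rank of $\fk$. After an inner automorphism of $V$ has been applied to $\tau$, there is a sublattice $\Z^m\oplus P\oplus\Lambda_1$ of finite index in $\Lambda$ such that $\rk P=2m+d=r$ and
$$\tau=\tor_P+\tau_1,$$
where $\tau_1$ is a supercurrent of $V_{\Lambda_1}$. In particular $\rk\Lambda_1=c-\frac32r$.
\end{prop}
\begin{proof}
Let $\ft\subset\fk$ be a maximal abelian subalgebra. As $d\le1$, the subalgebra $\Lambda_\R$ is maximal abelian in $\g$. So after an inner automorphism we have $J^\ft\subset\Lambda_\R$. By Lemma \ref{noether}, the vectors of $\Lambda_\R$ orthogonal to all charges occurring in $\tau$ form an abelian subalgebra of $J^\fk$. It contains $J^\ft$, so it equals $J^\ft$. Therefore $P=\Lambda\cap J^\ft$ has rank $r$, and all charges of $\tau$ lie in $\Lambda'=\Lambda\cap P^\perp$.

The weight $1/2$ space of $V_{\Lambda'}\otimes F(\R^d)$ is the common kernel on $V_{1/2}$ of the $J^a_0$, $a\in\ft$. By Lemma \ref{noether} it is $\ft\otimes\C$. Hence $\Lambda'=\Z^m\oplus\Lambda_1$ with $V_{\Z^m}\otimes F(\R^d)=F(\ft)$, and
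$$\tau\in F(\ft)\otimes V_P\otimes V_{\Lambda_1}.$$
Identify $\ft$ with $P_\R$ by $a\mapsto J^a$. The modes of $\tor_P$ also satisfy \eqref{rel} for $a\in\ft$. So $\tau_1=\tau-\tor_P$ commutes with the fields $\psi^a$, $J^a$, $a\in\ft$, and hence lies in $V_{\Lambda_1}$. Then $\tau_1$ commutes with $\tor_P$, and subtracting the relations for $\tor_P$ from those for $\tau$ shows that $\tau_1$ is a supercurrent of $V_{\Lambda_1}$.
\end{proof}

\subsection{The Witten index}
The {\it shadow} of a lattice $N$ of rank $n$ is
$$S(N)=\{\mu\in N_\R\mid 2\mu\cdot x\in x^2+2\Z\ \text{ for all }x\in N\}.$$
It is a coset of $N^*$, and $2\mu\in N^*$ for $\mu\in S(N)$. Put
$$\Theta_\mu=\sum_{x\in N}(-1)^{x^2}q^{(\mu+x)^2/2},\qquad \eta=q^{1/24}\prod_{k\ge1}(1-q^k),\qquad \ee(t)=\exp(2\pi\ii\,t).$$
The fact that a supercurrent implies theta function identities, as in (1) below, goes back to \cite{SW2}.

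\begin{lemma}\label{index}
Let $(N,\tau)$ be a pair of rank $n$, and let $\mu\in S(N)$.
\begin{enumerate}
\item $\Theta_\mu=I(\mu)\,\eta^n$ for an integer $I(\mu)$. If $I(\mu)\ne0$, then $\mu^2\in\frac n{12}+2\Z$.
\item If $\nu$ runs over representatives of $S(N)/N$, then
\begin{equation}\label{fourier}
I(\mu)=(\det N)^{-1/2}\sum_\nu \ee(\mu\cdot\nu)\,I(\nu).
\end{equation}
\item If $N$ has no vectors of norm $1$, then $\mu^2\ge n/12$, and in the notation of \eqref{ansatz}
\begin{equation}\label{eutaxy}
\sum_{t^2=3}|A(t)|^2(t\cdot x)^2=2x^2\qquad\text{for all }x\in N_\R.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The sum of the Fock spaces with charges $\mu+x$, $x\in N$, is a $V_N$-module twisted by the parity automorphism \cite{BK}. Give the charge $\mu+x$ the parity $x^2$. The supertrace of $q^{L_0-n/24}$ is $\Theta_\mu/\eta^n$. The operator $G_0$ is odd and $G_0^2=L_0-n/24$, so only the kernel of $L_0-n/24$ contributes. This gives the integer $I(\mu)$. If $I(\mu)\neq0$, then $(\mu+x)^2=n/12$ for some $x\in N$, and $(\mu+x)^2-\mu^2\in2\Z$.

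(2) Write $q=e^{-2\pi y}$ with $y>0$. Since $(-1)^{x^2}=\ee(\mu\cdot x)$, Poisson summation gives
$$\Theta_\mu(y)=(\det N)^{-1/2}y^{-n/2}\sum_{\xi\in S(N)}\ee(\mu\cdot\xi)\,e^{-\pi\xi^2/y}
=(\det N)^{-1/2}y^{-n/2}\sum_\nu\ee(\mu\cdot\nu)\,\Theta_\nu(1/y).$$
Now use $\eta(1/y)=y^{1/2}\eta(y)$.

(3) Here $V_{1/2}=0$, so \eqref{skew} gives $\|x_0\tau\|^2=\|G_{-1/2}x\|^2=2x^2$. This is \eqref{eutaxy}. Moreover $\sum|A(t)|^2=\|\tau\|^2=2n/3$, and $t\cdot\mu\in\frac12+\Z$ whenever $t^2=3$. Hence $2\mu^2\ge n/6$.
\end{proof}

\section{Classification for maximal lattices}\label{ML}
We use the notation of \cite{CS1} for root lattices and their gluings. The vectors of norm $3$ in $D_{12}^+$ are the vectors $(\pm\frac12,\dots,\pm\frac12)$ with an even number of minus signs. Put $s_1=((\frac12)^{12})$, $s_2=((\frac12)^6,(-\frac12)^6)$ and
$$N_{12}=D_{12}^+,\qquad N_{11}=D_{12}^+\cap s_1^\perp,\qquad N_{10}=D_{12}^+\cap\{s_1,s_2\}^\perp .$$
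Their even sublattices are $D_{12}$, $A_{11}$ and $A_5\oplus A_5$.

\begin{theorem}\label{five}
Let $N$ be a maximal lattice of rank $n$, $1\le n\le12$, without vectors of norm $1$. Then $V_N$ has a supercurrent if and only if $N$ is one of
$$K_1,\quad K_2,\quad N_{10},\quad N_{11},\quad N_{12}.$$
In each case $N\supset K_n$, and every supercurrent is taken to $\fr_n$ by an automorphism of $V_N$.
\end{theorem}

We use two known results. The first is Kneser's classification \cite{Kn}, \cite[Chapter 16]{CS1}: every unimodular lattice of rank at most $15$ is
\begin{equation}\label{kneser}
L=\Z^m\oplus L_0,\qquad L_0\in\{0,\ E_8,\ D_{12}^+,\ (E_7^2)^+,\ A_{15}^+\}.
\end{equation}
The second is needed only for the last assertion of the theorem.

\begin{thma}[{\cite{D}, \cite[main theorem]{JF}}]
Let $X$ be $A_5\oplus A_5$, $A_{11}$ or $D_{12}$. Up to isomorphism there is exactly one unitary $N=1$ vertex operator superalgebra with even part $V_X$ and with no vectors of weight $1/2$.
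\end{thma}

The automorphism groups of these three algebras are $U_4(3){:}D_8$, $Suz{:}2$ and $Co_1$.

We begin with a classical embedding lemma (cf.\ \cite{CS2}).

\begin{lemma}\label{embed}
\begin{enumerate}
\item Let $\Gamma$ be a unimodular lattice of any signature, and let $N\subset\Gamma\otimes\Q$ be an integral lattice. Then $\Gamma(N)=N+\{x\in\Gamma\mid x\cdot N\subset\Z\}$ is unimodular.
\item A maximal lattice $N$ of rank $n$ is a primitive sublattice of a unimodular lattice $L$ of rank $n+3$, and $M=L\cap N^\perp$ is maximal.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Clearly $\Gamma(N)$ is integral. The lattice $\{x\in\Gamma\mid x\cdot N\subset\Z\}=(\Gamma+N)^*$ has index $[N:N\cap\Gamma]$ both in $\Gamma$ and in $\Gamma(N)$.

(2) A positive definite rational form in at least four variables represents every positive rational number. So an orthogonal basis of $N\otimes\Q$ can be embedded, one vector at a time, in $\Q^{n+3}$. Take $L=\Z^{n+3}(N)$. Being maximal, $N$ is primitive in $L$. The projections of $L$ then give an isomorphism $N^*/N\cong M^*/M$ which changes the sign of norms modulo $\Z$. So $M$ satisfies \eqref{max}.
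\end{proof}

The next statement concerns lattices only. It is the source of the bound $n\le12$.

\begin{prop}\label{nonzero}
Let $N$ be a maximal lattice of rank $n\le12$ without vectors of norm $1$. Then $\Theta_\mu\ne0$ for some $\mu\in S(N)$.
\end{prop}
\begin{proof}
Take $L$ and $M$ as in Lemma \ref{embed} (2), and write $\lambda_N$, $\lambda_M$ for the projections of $\lambda\in L_\R$. The shadow $S(L)$ is a coset $\lambda_0+L$. Put $\epsilon(\lambda)=(-1)^{(\lambda-\lambda_0)^2}$ and
$$\Phi_L(z)=\sum_\lambda\epsilon(\lambda)\exp(\lambda\cdot z),\qquad z\in L_\R,$$
where $\lambda$ runs over the vectors of least norm in $S(L)$. Up to sign, $\Phi_L$ is independent of $\lambda_0$ and multiplicative for orthogonal sums.

Suppose that all $\Theta_\mu$ vanish. For $\lambda\in S(L)$ we have $\lambda_N\in S(N)$, so
$$\sum_{x\in N}\epsilon(\lambda+x)\,q^{(\lambda+x)^2/2}=\epsilon(\lambda)\,q^{\lambda_M^2/2}\,\Theta_{\lambda_N}=0 .$$
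For $z\in M_\R$, the function $\exp(\lambda\cdot z)$ is constant on each coset $\lambda+N$. Hence $\Phi_L$ vanishes on $M_\R$. By analyticity, so does the factor coming from one of the summands in \eqref{kneser}. These factors are as follows.
$$
\begin{array}{c|c|c}
\text{lattice}&\text{shortest shadow vectors}&\pm\Phi(z)\\ \hline
\Z&\pm\frac12&2\sinh(z/2)\\
E_8&0&1\\
D_{12}^+&\pm e_i&2\sum_i\cosh z_i\\
(E_7^2)^+&(u,0),\ (0,u)&\sum_u\big(\exp(u\cdot z')-\exp(u\cdot z'')\big)\\
A_{15}^+&\pm\big(e_i+e_j-((\frac18)^{16})\big),\ i<j&2\sum_{i<j}\sinh(z_i+z_j)
\end{array}
$$
Here the $e_i$ are coordinate vectors, $u$ runs over the $56$ vectors of norm $3/2$ in $E_7^*$, and $z=(z',z'')$ in the fourth row. If the factor of a summand $\Z l$ vanished on $M_\R$, then $l$ would lie in $N$, which is excluded. So the vanishing factor is that of $L_0$, and $L_0$ is $(E_7^2)^+$ or $A_{15}^+$. In both cases we shall find
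\begin{equation}\label{bad}
x\in M\setminus 2M\quad\text{with}\quad x\cdot M\subset2\Z,\quad x^2\in4\Z .
\end{equation}
Then $x/2$ contradicts the maximality of $M$.

\vskip5pt
{\bf Case $(E_7^2)^+$.} Here $m\le1$. Write $y\in M$ as $(y',y'',k_y)$ with $y',y''\in E_7^*$ and $k_y\in\Z$, where $k_y=0$ if $m=0$. We have $\sum_u(u\cdot z')^2=12\,z'^2$. So the quadratic Taylor term of $\Phi_{L_0}$ shows that $z'^2=z''^2$ on $M_\R$. Therefore
$$x\cdot y=2\,x'\cdot y'+k_xk_y\qquad(x,y\in M).$$
The conditions $x'\in E_7$ and $k_x\in2\Z$ define a sublattice of index at most $4$ in $M$, while $2M$ has index $8$. Any $x\notin2M$ in this sublattice satisfies \eqref{bad}.

\vskip5pt
{\bf Case $A_{15}^+$.} Here $m=0$. A vector of $L$ has $16$ coordinates with sum zero, all congruent modulo $\Z$ to one element of $\frac14\Z$. On $L_\R$ we have $\sum_{i<j}(z_i+z_j)^3=12\sum_iz_i^3$. So the cubic Taylor term of $\Phi_L$ gives, after polarization,
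\begin{equation}\label{cubic}
\sum_ix_i^2y_i=0\qquad(x,y\in M).
\end{equation}
Let $x\in M\cap A_{15}$ and $y\in M$. By \eqref{cubic},
$$x\cdot y=\sum_i\frac{x_i-x_i^2}{2}\,(2y_i).$$
Since $\sum x_i=0$, it follows that
\begin{equation}\label{parity}
x\cdot y\equiv
\begin{cases}0&\text{if all }y_i\in\Z,\\ x^2/2&\text{if all }y_i\in\frac12+\Z,\end{cases}
\pmod 2 .
\end{equation}
The group $M/(M\cap A_{15})$ is cyclic. Hence $M=M'+\Z w$, where $M'\subset A_{15}$ is a primitive sublattice of $M$ of rank $2$. By \eqref{parity} all inner products in $M'$ are even. So $f(x)=x^2/2$ and $g(x)=x\cdot w$ define linear maps $M'/2M'\to\Z/2\Z$. We apply \eqref{parity} once more. If the $w_i$ are integers, then $g=0$. If they lie in $\frac12+\Z$, then $g=f$. In the remaining case we take $y=2w$ and get $f=0$. So $f$ and $g$ always have a common nonzero zero in $M'/2M'$, and a representative of it satisfies \eqref{bad}.
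\end{proof}

We now bring in the supercurrent. The argument below is of the kind used for invariants of Weil representations in the theory of Jacobi forms of small weight \cite{Sk}.

\begin{prop}\label{disc}
Let $(N,\tau)$ be a pair of rank $n$, with $N$ maximal and $I$ not identically zero. Then $N^*/N\cong(\Z/3\Z)^k$ with $k\le2$. If $3$ divides $n$, then $N$ is unimodular.
\end{prop}
\begin{proof}
Write $N^*/N=D'\oplus D''$ as follows. If $3\nmid n$, let $D'$ be the $3$-primary part, let $D''$ be the part of order prime to $3$, and put $R=\Z[\frac13]$. If $3\mid n$, let $D'=0$ and $R=\Z$. The primary parts of $N^*/N$ are mutually orthogonal. So by \eqref{max} a vector $x\in N^*$ has its class in $D'$ if and only if $x^2\in R$, and in that case $x\cdot N^*\subset R$.

Let $\Sigma=\{\mu\in S(N)\mid I(\mu)\ne0\}$, and let $\mu,\nu\in\Sigma$. By Lemma \ref{index} (1), $(2\nu)^2\in\frac n3+8\Z\subset R$. Hence $2\nu\cdot N^*\subset R$, and
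$$(\mu-\nu)^2=\mu^2-\nu^2-2\nu\cdot(\mu-\nu)\in R.$$
Thus the difference of any two elements of $\Sigma$ has its class in $D'$.

Now let $\delta\in N^*$ have its class in $D''$. By what we have just proved, $\ee(\delta\cdot\nu)$ takes the same value $\zeta$ for all $\nu\in\Sigma$. By \eqref{fourier}, $I(\mu+\delta)=\zeta I(\mu)$. So $\mu\in\Sigma$ implies $\mu+\delta\in\Sigma$, and the class of $\delta$ lies in $D'$ as well. This shows that $D''=0$.

If the class of $x\in N^*$ had order $9$, then $3x$ would contradict \eqref{max}. So $N^*/N$ is a vector space over $\mathbb F_3$, on which $3x^2\bmod 3$ is an anisotropic quadratic form. Its dimension is therefore at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
Assume that $V_N$ has a supercurrent. Then $N$ is not even. If $N$ is unimodular, \eqref{kneser} gives $N=N_{12}$. Otherwise, Propositions \ref{nonzero} and \ref{disc} show that $n\le11$ and that $N^*/N$ is a nonzero anisotropic quadratic space over $\mathbb F_3$. There are three such spaces, and they are the discriminant forms of $K_1$, $A_2$ and $K_2$. Let $M$ now be the one of these three lattices whose discriminant form is opposite to that of $N$, and put $k=\rk M$. Gluing $N$ to $M$ gives a unimodular lattice $L=\Z^m\oplus L_0$ of rank $n+k\le13$, with $N=L\cap M^\perp$.

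By the {\it generators} of $M$ we mean its $k$ standard basis vectors. Since $N$ has no vectors of norm $1$, each coordinate of $\Z^m$ is nonzero on some generator. Let $\lambda$ be a shortest vector of $S(L)$. Lemma \ref{index} (3) gives $\lambda_M^2\le\lambda^2-n/12$, that is,
\begin{equation}\label{bound}
\lambda_M^2\le
\begin{cases}
\frac m6+\frac k{12}&\text{if }L_0=0\text{ or }D_{12}^+,\\[2pt]
\frac m6+\frac k{12}-\frac23&\text{if }L_0=E_8.
\end{cases}
\end{equation}
Also $\lambda_M^2\ge(\lambda\cdot v)^2/v^2$ for each generator $v$.

\vskip5pt
{\bf Case $L_0=0$.} If $M=A_2$, then $m=3$ and $N=K_1$. If $M=K_1$, then $m=3$ and $N=A_2$, which is even. If $M=K_2$, the supports of the two generators are disjoint or share two coordinates. In the first case $N=A_2\oplus A_2$ is even. In the second we may take the generators to be $(1,1,1,0)$ and $(1,-1,0,1)$. Then $N$ has the basis $(1,0,-1,-1)$, $(0,1,-1,1)$, so $N=K_2$.

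\vskip5pt
{\bf Case $L_0=E_8$.} By \eqref{bound}, $m\ge3$. If $M=A_2$, then $M\subset\Z^m$ and $m=3$. Now \eqref{bound} says $\lambda_M=0$, although $\lambda\cdot v=1$ for a generator $v$ and a suitable $\lambda$. Let $M=K_k$, so that $m\le6$. A generator outside $\Z^m$ involves exactly one coordinate of $\Z^m$. As $m>k$, some generator $v$ lies in $\Z^m$. For a suitable $\lambda$ we get $\lambda\cdot v=\frac32$ and $\lambda_M^2\ge\frac34$, while \eqref{bound} gives $\lambda_M^2\le\frac12$. So this case does not occur.

\vskip5pt
{\bf Case $L_0=D_{12}^+$.} Here $m\le1$, so no generator lies in $\Z^m$, and \eqref{bound} gives $\lambda_M^2\le\frac13$. Suppose that the component in $L_0$ of a generator $v$ is a root. For a suitable $\lambda$ we then have $\lambda\cdot v=v^2/2$, so $\lambda_M^2\ge v^2/4\ge\frac12$, which is impossible. Hence the generators are vectors of norm $3$ in $L_0$, and $m=0$. The Weyl group of $D_{12}$ takes them to $s_1$, or to $s_1,s_2$. So $N$ is $N_{11}$ or $N_{10}$.

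\vskip5pt
Conversely, the five lattices have anisotropic discriminant forms and no vectors of norm $1$. Take a Hadamard matrix of order $12$ whose first two rows are $2s_1$, $2s_2$. Its rows, divided by $2$, are orthogonal vectors of norm $3$ in $D_{12}^+$. So $K_n\subset N_n$ for $n=10,11,12$, and $\fr_n$ is a supercurrent of $V_{N_n}$. It is unique up to automorphisms by the theorem of Duncan and Johnson-Freyd. For $n\le2$ the only vectors of norm $3$ in $K_n$ are the $\pm v_i$. Since $\tau$ is Hermitian, \eqref{eutaxy} gives $|A(v_i)|^2=\frac13$. The phases are removed by $\exp(\ii\,x_0)$ for a suitable $x\in(K_n)_\R$.
\end{proof}

\begin{rem}
Proposition \ref{nonzero} fails in rank $13$. Let $N$ be the orthogonal complement in $L=(E_7^2)^+$ of a vector $(u,u)$ of norm $3$. It is maximal and has no vectors of norm $1$. The exchange of the two copies of $E_7$ preserves each coset $\lambda+N\subset S(L)$ and reverses $\epsilon$, so all $\Theta_\mu$ vanish.
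\end{rem}

\section{Reduction to the torus}\label{NF}
Write $n=3m+a$ with $a\in\{0,1,2\}$. We call a pair of rank $n$ {\it standard} if it is isomorphic to
$$(\Z^m\oplus P\oplus K_a,\ \tor_P+\fr_a)$$
for some lattice $P$ of rank $2m$.

\begin{theorem}\label{normal}
Every pair of rank $n\le12$ is taken to a standard pair by at most $\lfloor n/3\rfloor$ rebosonizations. In particular, every supercurrent of rank $3$, $6$, $9$ or $12$ is obtained in this way from the supercurrent of a torus of dimension $2$, $4$, $6$ or $8$.
\end{theorem}
\begin{proof}
We use induction on $n$. Let $(\Lambda,\tau)$ be a pair of rank $n\ge1$, and let $N$ be a maximal overlattice of $\Lambda$.

Suppose that $N$ has a vector of norm $1$. By Proposition \ref{split}, one rebosonization takes $(\Lambda,\tau)$ to the sum of a toroidal pair of rank $3j$, $j\ge1$, and a pair $(\Lambda_1,\tau_1)$ of rank $n-3j$. By induction, the latter becomes standard after at most $\lfloor n/3\rfloor-j$ rebosonizations. We extend these by the identity on the toroidal summand. A sum of toroidal pairs is toroidal, so the result is standard.

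Suppose that $N$ has no vectors of norm $1$. By Theorem \ref{five}, $n\le2$ or $n\ge10$. If $n\le2$, the charges of $\tau$ generate $N=K_n$. So $\Lambda=K_n$, and the pair is already standard. If $n\ge10$, one rebosonization takes $(\Lambda,\tau)$ to $(K_n,\fr_n)$. This is the sum of $(K_a,\fr_a)$ and $m$ copies of $(K_3,\fr_3)$. By the case of rank $3$, one more rebosonization makes all these copies toroidal at once. We have used $2\le\lfloor n/3\rfloor$ steps.
\end{proof}

\begin{rem}\label{odd}
Proposition \ref{split} reduces two further cases to Theorem \ref{normal}. The first is $V_\Lambda\otimes F(\R)$ with $c\le27/2$, since then $r\ge1$. It includes the central charges $\frac32(10-D)$ with $D$ odd. The second is $V_\Lambda$ with $c\le15$ when $\Lambda$ has a vector of norm $1$, since then $r\ge2$.
\end{rem}

\begin{rem}
One rebosonization is not always enough in rank $9$, even for lattices of minimal norm $3$. The compact Lie algebra $G_2$ has a grading by $\mathbb F_2^3$ with seven mutually orthogonal components of dimension $2$, indexed by the nonzero vectors. Bosonizing each component identifies $F(G_2)$ with $V_{\Z^7}$. The charges of the cubic supercurrent $\tau$ of $G_2$ (see \eqref{KT} below) are supported on lines of the Fano plane. So they lie in the lattice $H$ of those $x\in\Z^7$ which reduce modulo $2$ to a word of the Hamming code. This lattice has minimal norm $3$ and determinant $64$.

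Consider the pair $(H\oplus K_2,\tau+\fr_2)$. As $K_2$ is maximal and its determinant is prime to $64$, every overlattice has the form $H'\oplus K_2$. Proposition \ref{split}, applied to $H'$, shows that the corresponding Lie algebra $\fk$ has rank at most $4$. For an overlattice of a toroidal pair of rank $9$, the rank of $\fk$ is at least $6$. Since $\fk\otimes\C$ is determined by the vertex superalgebra and its supercurrent, the two cannot be isomorphic.
\end{rem}

\begin{rem}
The reduction can be carried out in the presence of left-movers. Let $\Gamma$ be a unimodular lattice of signature $(9,p)$, and let $(\Lambda,\tau)$ be a pair of rank $9$ with $\Lambda\subset\Gamma$. Each step in the proof of Theorem \ref{normal} passes to an overlattice $N$ and applies an inner automorphism of $V_N$. At the same time replace $\Gamma$ by the unimodular lattice $\Gamma(N)$ of Lemma \ref{embed}. The charges of $\tau$ lie in $\Gamma\cap\Gamma(N)$. In physical terms, this step is an orbifold by a finite group of shifts which fix the supercurrent. After at most three steps the lattice is $\Z^3\oplus\Gamma'$, with $\Gamma'$ unimodular of signature $(6,p)$, and the supercurrent is toroidal.
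\end{rem}

\section{Supercurrents of rank at most nine and conformal embeddings}\label{CE}
In this range the iteration in Theorem \ref{normal} can be replaced by a single formula. We adjoin a three-dimensional torus to the given pair, and recognize the result as a supersymmetric current algebra.

\subsection{Current algebras and their cosets}
Let $Q$ be an even lattice, possibly zero, and let $\g_Q$ be the compact Lie algebra of Hermitian vectors in $(V_Q)_1$. Let $\fk$ be a compact Lie algebra, and let $\rho:\fk\to\g_Q$ be a homomorphism which is injective on the center of $\fk$. Then
\begin{equation}\label{metric}
(a,b)=-\tfrac12\tr(\ad a\,\ad b)+(\rho(a),\rho(b))
\end{equation}
is an invariant inner product on $\fk$. Let $\{a_i\}$ be an orthonormal basis. We call $\rho$ {\it conformal} if
\begin{equation}\label{conf}
\tfrac12\sum_i\rho(a_i)_{-1}\rho(a_i)=\omega_Q .
\end{equation}
The left side is the Sugawara vector of $\rho(\fk)$, so \eqref{conf} says that $\rho(\fk)$ is conformally embedded in $V_Q$. For $Q=0$ the only requirement is that $\fk$ be semisimple. Put
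\begin{equation}\label{KT}
\tau_{\fk,\rho}=\sum_i\psi^{a_i}_{-1/2}\,\rho(a_i)-\frac{\ii}{6}\sum_{i,j,k}([a_i,a_j],a_k)\,\psi^{a_i}_{-1/2}\psi^{a_j}_{-1/2}\psi^{a_k}_{-1/2}\vac .
\end{equation}
Kac and Todorov \cite{KT} proved that this vector generates a Neveu--Schwarz algebra, whose Virasoro vector is the conformal vector of $F(\fk)$ plus the Sugawara vector. So it is a supercurrent of $F(\fk)\otimes V_Q$ when $\rho$ is conformal. The following converse is well known for $Q=0$ \cite{GO}, \cite{ABKW}.

\begin{lemma}\label{converse}
Let $Q$ be an even lattice. Every supercurrent $\tau$ of $V=F(U)\otimes V_Q$ equals $\tau_{\fk,\rho}$ for a Lie algebra structure $\fk$ on $U$ and a conformal $\rho$.
\end{lemma}
\begin{proof}
Lemma \ref{noether} makes $U$ a compact Lie algebra $\fk$. Since $Q$ is even,
$$V_{3/2}=\textstyle\bigwedge^3U_\C\ \oplus\ L_{-1}U_\C\ \oplus\ \big(U_\C\otimes(V_Q)_1\big).$$
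The condition $L_1\tau=0$ removes the middle summand. So $\tau$ is determined by the vectors $\psi^a_{1/2}\tau$, which equal $J^a$ by \eqref{rel}. We have $\g=\mathfrak{so}(U)\oplus\g_Q$. Let $\rho(a)$ be the component of $J^a$ in $\g_Q$; then $\rho$ is a homomorphism. The other component is determined by $J^a_0\psi^b=\ii\,\psi^{[a,b]}$, and we find
\begin{equation}\label{current}
J^a=\rho(a)-\frac{\ii}2\sum_{j,k}([a,a_j],a_k)\,\psi^{a_j}_{-1/2}\psi^{a_k}_{-1/2}\vac .
\end{equation}
This gives \eqref{KT}. The equality $(J^a,J^b)=(a,b)$ is \eqref{metric}, and it shows that $\rho$ is injective on the center. The component of $G_{-1/2}\tau=2\omega$ in $\vac\otimes V_Q$ is \eqref{conf}.
\end{proof}

Let $\rho$ be conformal. We call an abelian subalgebra $\fa\subset\fk$ {\it closed} if the automorphisms $\exp(\ii\,J^a_0)$, $a\in\fa$, form a compact group. Let $C(\fk,\rho,\fa)$ be the commutant in $F(\fk)\otimes V_Q$ of the fields $\psi^a$, $J^a$, $a\in\fa$. It contains the Kazama--Suzuki vector \cite{KS}
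\begin{equation}\label{KSv}
\tau_{\fk,\rho,\fa}=\tau_{\fk,\rho}-\sum_j\psi^{b_j}_{-1/2}J^{b_j},
\end{equation}
where $\{b_j\}$ is an orthonormal basis of $\fa$.

\subsection{The classification}
\begin{theorem}\label{coset}
Let $(\Lambda,\tau)$ be a pair of rank $n\le9$, and let $N$ be any maximal overlattice of $\Lambda$. Then there is a unitary isomorphism $V_N\to C(\fk,\rho,\fa)$ which takes $\tau$ to $\tau_{\fk,\rho,\fa}$, where $\fa$ is closed of dimension $3$ and one of the following holds:
\begin{enumerate}
\item $Q=0$, and $\fk$ is semisimple of dimension $2n+9$;
\item $Q=E_8$, $\dim\fk=2n-7$, and $\rho$ is conformal.
\end{enumerate}
Conversely, for all such data $C(\fk,\rho,\fa)$ is the vertex superalgebra of a lattice of rank $n$, and \eqref{KSv} is a supercurrent of it.
\end{theorem}
\begin{proof}
Take $L$ and $M$ as in Lemma \ref{embed} (2), so that $\rk L=n+3\le12$. If $L$ were $D_{12}^+$, then $N$ would have rank $9$ and no vectors of norm $1$, contrary to Theorem \ref{five}. So by \eqref{kneser} we have $L=\Z^m\oplus Q$ with $Q=0$ or $E_8$. Consider
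$$F(M_\R)\otimes V_M\otimes V_N\ \subset\ F(M_\R)\otimes V_L\ =\ F(\R^{2m+3})\otimes V_Q .$$
These algebras have the same conformal vector, so $\tor_M+\tau$ is a supercurrent of the larger one. By Lemma \ref{converse} it equals some $\tau_{\fk,\rho}$ with $\dim\fk=2m+3$. This dimension is $2n+9$ if $Q=0$ and $2n-7$ if $Q=E_8$.

Let $\fa\subset\fk$ be the subspace $M_\R$ of fermions that we have adjoined. For $a\in\fa$ the current $J^a$ is $a_{-1}\vac\in V_M$. So $\fa$ is abelian and closed. The commutant of its fields is $V_{L\cap M^\perp}=V_N$, and \eqref{KSv} equals $\tau$.

For the converse, write $F(\fk)\otimes V_Q=F(\fa)\otimes V_L$ with $L=\Z^m\oplus Q$ and $2m+3=\dim\fk$. Since $\fa$ is abelian, \eqref{current} shows that $J^\fa\subset V_L$. After an inner automorphism of $V_L$ we have $J^\fa\subset L_\R$. Since $\fa$ is closed, $M=L\cap J^\fa$ has rank $3$. Hence $C(\fk,\rho,\fa)=V_{L\cap M^\perp}$, and $L\cap M^\perp$ has rank $n$. The last paragraph of the proof of Proposition \ref{split} shows that $\tau_{\fk,\rho}-\tor_M$ is a supercurrent of this algebra.
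\end{proof}

\begin{rem}
In the four-dimensional case $n=9$, the Lie algebras in Theorem \ref{coset} (1) are the eight semisimple algebras of dimension $27$:
$$A_1^9,\quad A_1^4A_3,\quad A_1^3A_2B_2,\quad A_1^2B_3,\quad A_1^2C_3,\quad A_1A_2^3,\quad A_1A_4,\quad A_1B_2G_2 .$$
Those in (2) have dimension $11$, and they can be read off from the classification of conformal embeddings \cite{SW0}, \cite{BB}. Different data $(\fk,\rho,\fa)$ may give isomorphic cosets; we do not determine these coincidences.
\end{rem}

\begin{rem}
Theorem \ref{coset} also describes the pairs of rank $n=10,11,12$. Let $N$ be a maximal overlattice. If $N$ has no vectors of norm $1$, then $N=N_n$ and $\tau$ is the frame supercurrent up to an automorphism. Otherwise, by Proposition \ref{split}, an inner automorphism takes $\tau$ to the sum of a toroidal supercurrent and one of the vectors \eqref{KSv}.
\end{rem}

\end{document}
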